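# Additive entropies, absolute values and derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a subfield of $\mathbb R$. An entropy over $K$ is a function of finite distributions with probabilities in $K$ that is additive on products and does not increase when outcomes are merged. Assuming no regularity, we determine the extreme rays of the cone of entropies and show that they generate it. Apart from Rényi entropies, they come from absolute values and derivations of $K$. We also find all multiplicative Jensen convex functions, which solves a problem of Maksa and Páles.

## 1. Introduction

Let $K$ be a subfield of $\mathbb R$ and let $K_+$ be its set of positive elements. A **distribution** over $K$ is a finite unordered list $P=(p_i)$ of elements of $K_+$ with sum $1$. We write $P\otimes Q=(p_iq_j)$, and $P\succeq Q$ if $Q$ is obtained from $P$ by merging entries. An **entropy** over $K$ is a real function $F$ of distributions such that
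$$F(P\otimes Q)=F(P)+F(Q),\qquad P\succeq Q\ \Longrightarrow\ F(P)\ge F(Q).$$
Entropies are non-negative and form a convex cone $\mathcal E_K$, closed under pointwise limits. Our aim is to describe it.

The familiar examples are the Rényi entropies $H_\alpha(P)=\frac1{1-\alpha}\log\sum p_i^\alpha$, with their limits $H_1$ (Shannon's entropy) and $H_\infty(P)=-\log\max p_i$. There are others. If $m:K_+\to(0,\infty)$ is multiplicative and subadditive, then
$$H_m(P):=\log\sum_i m(p_i)$$
is an entropy. We single out three types of such functions:

- **(A)** $m(x)=|\sigma x|^s x^{-t}$, where $\sigma:K\to\mathbb C$ is a field embedding, $s>0$ and $t\ge\max(0,s-1)$;
- **(N)** $m(x)=|x|_v\,x^{-t}$, where $|\cdot|_v$ is a non-archimedean absolute value on $K$, possibly trivial, and $t\ge0$;
- **(D)** $m(x)=x^ae^{\ell(x)}$, where $a\le1$ and $\ell$ is a differential logarithm.

A **differential logarithm** is a function
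$$\ell(x)=\frac{D(x)}x+\frac{\|d(x)\|^2}{x^2},$$
where $d$ is a derivation from $K$ into a real Hilbert space and $D:K\to\mathbb R$ is additive with $D(xy)=xD(y)+yD(x)-2\langle dx,dy\rangle$. For instance, derivations $\delta_0,\dots,\delta_k$ of $\mathbb R$ give the differential logarithm
$$\ell(x)=\frac{\delta_0x}{x}-\sum_{j=1}^k\delta_j\Big(\frac{\delta_jx}{x}\Big).\tag{1}$$

Our main result says that these examples account for everything.

**Theorem 1.1.** *In the topology of pointwise convergence, $\mathcal E_{\mathbb R}$ is the closed convex cone generated by the $H_\alpha$ with $1<\alpha<\infty$ and the $H_m$ with $m$ of type* (A), (N) *or* (D). *In type* (D) *it is enough to take $\ell$ of the form* (1).

We deduce it from a description of the extreme rays, valid over every $K$.

**Theorem 1.2** (§5). *The extreme rays of $\mathcal E_K$ are exactly the rays spanned by the non-zero functions in the following list:*

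1. *$H_m$, for $m$ of type* (A), (N) *or* (D);
2. *$H_m^{\max}(P):=\max_i\log m(p_i)$, for such $m$ with $m(2)\le1$;*
3. *$H_\alpha$, for $1\le\alpha\le\infty$;*
4. *$I_\delta(P):=\sum_i(\delta p_i)^2/p_i$, for a derivation $\delta:K\to\mathbb R$.*

The arithmetic ingredient is the following statement.

**Theorem 1.3** (§3). *A multiplicative function $m:K_+\to(0,\infty)$ is subadditive iff it is of type* (A), (N) *or* (D).

Recall that $m$ is **Jensen convex** if $m(\frac{x+y}2)\le\frac12(m(x)+m(y))$ for all $x,y$.

**Corollary 1.4.** *The multiplicative Jensen convex functions $(0,\infty)\to(0,\infty)$ are exactly:*

- *$x^a$, with $a\le0$;*
- *$x^a(|\sigma x|/x)^s$, with $\sigma:\mathbb R\to\mathbb C$ a field embedding and $s\ge a\ge1$;*
- *$x^ae^{\ell(x)}$, with $\ell$ a differential logarithm and $a\ge1$.*

### 1.1. A short history of the axioms

Additivity and monotonicity under merging are the defining properties of an additive monotone in the resource theory of randomness [CFS16, Fri17]. The characterizations of entropy that we know of add further axioms. Rényi [Rén61] assumes continuity and a mean value property. Aczél, Forte and Ng [AFN74] assume subadditivity for joint distributions. Baez, Fritz and Leinster [BFL11] assume continuity and convex linearity. Recently Li, Chen and Asoodeh [LCA26, §VIII] combined our two axioms with a weak form of subadditivity to characterize the Shannon and Hartley entropies. We have found no description of what the two axioms allow by themselves.

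Fritz [Fri17, §7] asked for the extremal additive monotones under the stronger requirement of monotonicity for majorization. There one gets only mixtures of Rényi entropies, by the classification of additive divergences due to Mu, Pomatto, Strack and Tamuz [MPST21]; see [GT21] for the passage from divergences to entropies. Conditional entropies are classified in [RHT26].

A general tool for such questions is the theory of preordered semirings of Strassen [Str88] and Fritz [Fri21]. The list in Theorem 1.2 follows the pattern of Fritz's five types of semifields. His theorems, however, require a *power universal* element, which here would be a distribution $U$ such that every distribution arises by merging entries of some $U^{\otimes n}$. None exists, since the entries of $U$ generate a ring that does not contain $\mathbb Q$. We argue directly with extreme rays instead (Lemma 4.1), in the spirit of the pure state method of real algebra [BSS12].

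Derivations entered the subject when Daróczy and Maksa [DM79] used $H_1+I_\delta$ to refute a conjecture of Aczél and Daróczy on non-negative information functions. The resulting notion of near-derivation [LMZ79] is what Lemma 3.1 is about; see [GM13] for a survey.

Maksa and Páles [MP15] observed that $x\exp(\delta x/x)$ is multiplicative and Jensen convex. They characterized such functions by an inequality involving an additive function, and posed the problem of finding all its solutions. Corollary 1.4 lists the multiplicative functions that occur.

## 2. Absolute values and derivations

We collect the classical results that we use.

**Fact 2.1.**

1. Every derivation $K\to\mathbb R$ extends to a derivation of $\mathbb R$, with arbitrary values on a transcendence basis over $K$ [ZS58, Ch. II, §17].
2. Every non-archimedean absolute value on $K$ extends to $\mathbb R$. If $K$ is countable, so does every embedding $K\to\mathbb C$.
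3. If $E$ is a commutative ring with an ideal $\mathfrak n$ such that $\mathfrak n^2=0$ and $E/\mathfrak n=K$, then $E\to K$ has a section that is a ring homomorphism. (Lift a transcendence basis arbitrarily, and algebraic elements by Hensel's lemma.)

**Fact 2.2** (Artin, Ostrowski; see [Art67, Ch. 1–2]). Let $\nu:K\to[0,\infty)$ be multiplicative, vanish only at $0$, and satisfy $\nu(x+y)\le C\max(\nu(x),\nu(y))$ for some $C$. Then $\nu$ is a non-archimedean absolute value, or $\nu(x)=|\sigma x|^s$ for an embedding $\sigma:K\to\mathbb C$ and some $s>0$.

**Fact 2.3.** Let $F\ne0$ and $G$ be homomorphisms from an abelian group to $\mathbb R$. If $F(z)>0$ implies $G(z)\ge0$, then $G=cF$ with $c\ge0$. In particular, a monotone multiplicative function on $K_+$ is a power of $x$.

**Fact 2.4** (Bernstein). If $\alpha<\beta$ are rational and $f\in K[T]$ is positive on $[\alpha,\beta]$, then $f$ is a sum of terms $c\,(T-\alpha)^i(\beta-T)^j$ with $c\in K_+$.

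**Fact 2.5.** Let $U:\mathbb C\to\mathbb R$ be continuous, and suppose that at every point $s$
$$\sum_{j=0}^3U(s+i^jt)-4U(s)=o(t^2)\qquad(t\to0,\ t\in\mathbb R).$$
Then $U$ is harmonic, by the maximum principle. If moreover $U(s)\ge-C(1+|s|^2)$, then $U$ is a polynomial of degree at most $2$, by the one-sided Liouville theorem.

### 2.1. Examples

We check that the functions in the introduction have the properties claimed. Note that multiplication by a positive non-increasing function preserves subadditivity.

- This settles type (N), and type (A) with $s\le1$. For $s>1$, use also that $|w|^sx^{1-s}$ is convex and homogeneous on $\mathbb C\times(0,\infty)$.
- A differential logarithm satisfies $\ell(xy)=\ell(x)+\ell(y)$ and vanishes on $\mathbb Q_+$. The function $x\ell(x)=D(x)+\|dx\|^2/x$ is subadditive. By convexity of $\exp$, so is $xe^{\ell(x)}$. This settles type (D).
- If $m$ is of one of the three types and $m(2)\le1$, then every positive power of $m$ is of the same type. Hence $m(x+y)\le\max(m(x),m(y))$, and $H^{\max}_m$ is an entropy.
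- For a derivation $d$ into a Hilbert space, $I_d(P):=\sum\|dp_i\|^2/p_i$ is an entropy. It is a Fisher information, with $d$ in place of differentiation along a parameter.

### 2.2. Conventions

Throughout, $K$ is an arbitrary subfield of $\mathbb R$, and no function is assumed continuous or measurable. Multiplicative functions on $K_+$ take positive values. A non-zero element $F$ of a convex cone is **extreme** if, whenever $G$ and $F-G$ are in the cone, $G$ is a multiple of $F$.

## 3. Subadditive multiplicative functions

### 3.1. Preliminaries

**Lemma 3.1.** *Let $\ell:K_+\to\mathbb R$ be a homomorphism that vanishes on $\mathbb Q_+$. If $\phi(x)=x\ell(x)$ is subadditive, then $\ell$ is a differential logarithm.*

*Proof.* Let $\mathcal A=\mathbb R\otimes_{\mathbb Q}K$, an $\mathbb R$-algebra through the first factor. Let $\pi:\mathcal A\to\mathbb R$ be the multiplication map and $\mathfrak a=\ker\pi$.

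Let $V\subseteq K$ be a finite-dimensional $\mathbb Q$-subspace. Then $V\cap K_+$ is the set of rational points of the open half-space $\{\pi>0\}$ of $\mathbb R\otimes V$. The function $\phi$ is convex for rational weights. So it is bounded above on rational simplices, hence locally Lipschitz, and it extends to a continuous convex function on the half-space. These extensions glue to a function $\tilde\phi$ on $\{\pi>0\}\subseteq\mathcal A$.

Put $L=\tilde\phi/\pi$. By continuity, $L(zw)=L(z)+L(w)$, and $L$ vanishes on positive real scalars. On $1+\mathfrak a$ it is convex, and it is locally Lipschitz on finite-dimensional affine subspaces.

For $z\in\mathfrak a$ let $\mu(z)=\lim_{s\downarrow0}L(1+sz)/s$. This function is sublinear, and $L(1+z)\ge\mu(z)$. Since $L(1+sz)+L(1-sz)=L(1-s^2z^2)=O(s^2)$, it is odd, hence linear.

Fix $z\in\mathfrak a$. For $f\in\mathcal A\otimes_{\mathbb R}\mathbb C$ write $|f|^2=f\bar f\in\mathcal A$, and for $s\in\mathbb C$ put $U(s)=L(|1+sz|^2)$. For real $t$,
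$$\sum_{j=0}^3U(s+i^jt)-4U(s)=L\big(|(1+sz)^4-t^4z^4|^2\big)-L\big(|(1+sz)^4|^2\big)=O(t^4).$$
Also $U(s)\ge2\operatorname{Re}(s)\mu(z)+|s|^2\mu(z^2)$. By Fact 2.5, $U$ is a polynomial of degree at most $2$. So for real $s$ we have $L(1+sz)=s\mu(z)+s^2B(z)$, where $B(z)\ge0$ by convexity. Now
$$2s^2B(z)=L(1-s^2z^2)=-s^2\mu(z^2)+s^4B(z^2),$$
which gives $B(z)=-\mu(z^2)/2$ and $B(z^2)=0$.

Thus $\langle z,w\rangle:=-\mu(zw)/2$ is a positive semidefinite form on $\mathfrak a$. The ideal $\mathfrak a^2$ is spanned by squares, so it consists of null vectors. Let $\mathcal H$ be the associated Hilbert space.

For $x\in K$ put $\hat x=1\otimes x-x\otimes1$, so that $\widehat{xy}=x\hat y+y\hat x+\hat x\hat y$. Let $d(x)$ be the class of $\hat x$ in $\mathcal H$, and let $D(x)=\mu(\hat x)$. Then $d$ and $D$ satisfy the required identities, and
$$\ell(x)=L(1+\hat x/x)=\frac{D(x)}x+\frac{\|dx\|^2}{x^2}.\qquad\blacksquare$$

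### 3.2. Proof of Theorem 1.3

One implication was checked in §2.1. Let $m$ be multiplicative and subadditive. We say that $m$ **degenerates** if there are rationals $0<\alpha<\beta$ and elements $e_n\in K\cap(\alpha,\beta)$ such that $m(e_n)\to0$, while $m(e_n-\alpha)$ and $m(\beta-e_n)$ remain bounded. We treat the two possibilities in two lemmas.

**Lemma 3.2.** *If $m$ degenerates, then it is of type* (A) *or* (N).

*Proof.* Let $J=[\alpha,\beta]$, and let $\mathcal P$ be the set of $f\in K[T]$ that are positive on $J$. By Fact 2.4, the sequence $m(f(e_n))$ is bounded for each $f\in\mathcal P$. Let $M(f)$ be its limit along a fixed non-principal ultrafilter. Then $M$ is multiplicative and subadditive on $\mathcal P$, and $M(T)=0$.

If $f,g\in\mathcal P$ satisfy $f(0)=g(0)$ and $g<f$ on $J$, then $f=g+Tr$ with $r\in\mathcal P$. Therefore
$$M(f)\le M(g).\tag{2}$$

For $h\in K$ and $c\in\mathbb Q$, the polynomial $c+(h-c)(1-T/\beta)^N$ has value $h$ at $0$ and tends to $c$ uniformly on $J$ as $N\to\infty$. Define
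$$\nu(h)=\sup\{M(f): f(0)=h,\ f>1\text{ on }J\}.$$
This is finite, by (2) with $g$ close to $1/2$ on $J$. Again by (2), $\nu(h)=\lim M(f_k)$ for every sequence with $f_k(0)=h$, $f_k>1$ on $J$, and $f_k\to1$ uniformly on $J$.

Taking products and averages of such sequences gives
$$\nu(hh')=\nu(h)\nu(h'),\qquad \nu\Big(\frac{h+h'}2\Big)\le m(1/2)\big(\nu(h)+\nu(h')\big).$$
We have $\nu(0)=0$ because $M(T)=0$. For $x>1$, the constant polynomial shows that $\nu(x)\ge m(x)>0$. So Fact 2.2 applies to $\nu$. Moreover $m/\nu$ is non-increasing, so $m(x)=\nu(x)x^{-t}$ with $t\ge0$. If $\nu=|\sigma|^s$, then $m(2)\le2$ gives $s-t\le1$. ∎

**Lemma 3.3.** *If $m$ does not degenerate, then it is of type* (D).

*Proof.* Put $\lambda=\log m$. Subadditivity gives
$$\lambda(x_1+\dots+x_N)\le\max_i\lambda(x_i)+\log N.\tag{3}$$
The hypothesis reads as follows.

> **(L)** For rationals $0<\alpha<\beta$ and real $C$, the function $\lambda$ is bounded below on the set of $e\in K\cap(\alpha,\beta)$ with $\lambda(e-\alpha)\le C$ and $\lambda(\beta-e)\le C$.

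**Claim 1.** *There is $a\le1$ such that $\lambda=a\log$ on $\mathbb Q_+$.*

Let $a$ be the maximum of $\lambda(q)/\log q$ over $q\in\{2,3\}$, and let $q$ attain it. Then $a\le1$, since $m(n)\le n$.

Given a large integer $N$, let $k$ be maximal with $2^k\le N/\log_2N$. For $0\le i\le k$ choose $t_i=2^i3^{j_i}\in(2^k/3,2^k]$ with $j_i\ge0$. Subtract from $N$ each of $t_0,\dots,t_{k-1}$ in turn when this is needed to make the remainder divisible by the next power of $2$. What is left is a positive multiple of $t_k=2^k$. So $N$ is a sum of $O(\log N)$ of the $t_i$, and (3) gives $\lambda(N)\le a\log N+O(\log\log N)$. Applying this to powers of $N$, we get $\lambda(N)\le a\log N$.

Hence $\lambda\le a\log$ on the positive elements of $\mathbb Z[1/q]$. By (L) with $\alpha=1/q$ and $\beta=q+1$, the function $\lambda-a\log$ is bounded on $\mathbb Z[1/q]\cap[1,q]$. It vanishes at $q$, and every power of a positive integer is a power of $q$ times an element of this set. So it vanishes on the positive integers. This proves Claim 1.

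For $h\in K$ with $|h|<1$, put $\Lambda(h)=\max(\lambda(1+h),\lambda(1-h))$.

**Claim 2.** *For every $C\ge0$ there is $R$ such that, for all integers $j\ge1$, if $\Lambda(h)\le Cj$ then $\lambda(1+2^{-j-1}h)\ge-R$.*

The number $e=1/(1+h/2)$ lies in $(2/3,2)$, and
$$2-e=(1+h)e,\qquad e-2/3=(1-h)e/3.$$
If $\lambda(1+h/2)\ge\Lambda(h)-C$, then $\lambda$ is bounded above on these two numbers in terms of $C$. By (L), $\lambda(1+h/2)=-\lambda(e)$ is then at most a constant $R_0\ge0$ depending only on $C$. The same holds for $-h$, so
$$\Lambda(h/2)\le\max(R_0,\Lambda(h)-C).$$
By iteration, $g=2^{-j}h$ satisfies $\Lambda(g)\le R_0$. Now apply (L) to $1+g/2$, with $\alpha=1/2$ and $\beta=3/2$. This proves Claim 2.

Put $\ell=\lambda-a\log$. By Lemma 3.1, it remains to prove the following.

**Claim 3.** *If $x,y\in K_+$ and $x+y=1$, then $x\ell(x)+y\ell(y)\ge0$.*

Fix $\varepsilon>0$. Let $t_k=\binom nkx^ky^{n-k}$, and call $k$ *typical* if $|k-nx|\le\varepsilon n$. We write $\sum'$ for sums over the other $k$. Since $\sum't_k$ decays exponentially in $n$, there are rationals $x'>x$, $y'>y$ and a real $\gamma>0$ with the following property. For large $n$ and $j=\lceil\gamma n\rceil$, the rational numbers
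$$c_k=2^{j+1}\binom nk x'^{\,k}y'^{\,n-k}$$
satisfy $\sum'c_k\le1/2$.

Put $u=x/x'$, $v=y/y'$ and $w_k=u^kv^{n-k}$. From (3) and
$$1-w_k=\sum_{i<k}(1-u)u^i+\sum_{i<n-k}(1-v)u^kv^i$$
we get $\Lambda(w_k)=O(n)$, uniformly in $k$. Let $h=\sum'c_kw_k$. Then
$$1\pm h=\Big(1-{\sum}'c_k\Big)+{\sum}'c_k(1\pm w_k),$$
so $\Lambda(h)=O(n)$ by (3) and Claim 1.

The number $1-2^{-j-1}h$ is the sum of the typical $t_k$. By Claim 2 and (3), some typical $k$ therefore satisfies
$$-O(\log n)\le\lambda(t_k)=a\log t_k+k\ell(x)+(n-k)\ell(y).$$
By Stirling's formula, $\limsup_n\max_{k\text{ typical}}|\log t_k|/n$ tends to $0$ with $\varepsilon$. Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. ∎

### 3.3. Jensen convex functions

*Proof of Corollary 1.4.* A Jensen convex function is convex for rational weights. If $m$ is also multiplicative, it is therefore continuous on $\mathbb Q_+$. So $m(q)=q^a$ on $\mathbb Q_+$, with $a\le0$ or $a\ge1$, and
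$$m(x_1+\dots+x_N)\le N^a\max_i m(x_i).$$

If $a\le0$, then $m(x+ny)$ is bounded in $n$. Hence
$$m(x+y)\le(1-1/n)\,m(x)+m(x+ny)/n\longrightarrow m(x).$$
So $m$ is monotone, and $m(x)=x^a$.

If $a\ge1$, the binomial theorem gives
$$m(x+y)^n\le(n+1)^a\max_k\binom nk^a m(x)^km(y)^{n-k}\le(n+1)^a\big(m(x)^{1/a}+m(y)^{1/a}\big)^{an}.$$
So $m^{1/a}$ is subadditive, and it is the identity on $\mathbb Q_+$. By Theorem 1.3 it equals $|\sigma x|^{r}x^{1-r}$ with $r\ge1$, or $xe^{\ell(x)}$.

Conversely, these two functions are subadditive and $\mathbb Q_+$-homogeneous, hence Jensen convex. So are their $a$-th powers for $a\ge1$. ∎

**Remark 3.4.** Each of these functions is differentiable along rational lines. So there is exactly one additive function $A$ with $m(x)\ge1+A(x-1)$ for all $x>0$. In the three cases $A(h)$ equals $ah$, $(a-s)h+s\operatorname{Re}\sigma h$, and $ah+D(h)$ respectively.

## 4. The semifield of distributions

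The group ring $\mathbb Z[K_+]$, with basis $[x]$ for $x\in K_+$, is a domain. Let $S$ be the set of its non-zero elements with non-negative coefficients. We identify a list $(x_i)$ with $\sum[x_i]\in S$, so that $\otimes$ becomes multiplication.

Let $\mathbb F$ be the set of quotients of elements of $S$. It is closed under sums, products and quotients. It contains $\mathbb Q_+$; note that the integer $n$ is $[1]+\dots+[1]$, and not $[n]$.

The **mass** $\tau(\sum[x_i])=\sum x_i$ extends to a map $\mathbb F\to K_+$ that respects these operations. Put $\mathbb F_1=\{z:\tau(z)=1\}$. Every element of this group is a quotient of two distributions.

For $a,b\in\mathbb F$, write $a\ge b$ if for some $c\in S$ the elements $ac$ and $bc$ lie in $S$ and the second arises from the first by merging entries. This is a preorder, and it is **compatible**: it is preserved by adding, or multiplying by, an element of $\mathbb F$. Every distribution is $\ge1$. Setting $F(P/Q)=F(P)-F(Q)$ identifies $\mathcal E_K$ with the cone of homomorphisms $\mathbb F_1\to\mathbb R$ that are non-negative on elements $\ge1$.

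The next lemma will be applied twice, to different preorders.

**Lemma 4.1.** *Let $\ge$ be a compatible preorder on $\mathbb F$, and let $\Gamma$ be $\mathbb F_1$ or $\mathbb F$. Suppose that every element of $\Gamma$ is a quotient of two elements $\ge1$ of $\Gamma$. Let $F$ be extreme in the cone of homomorphisms $\Gamma\to\mathbb R$ that are non-negative on elements $\ge1$. Then, for all $z\in\Gamma$ and $a,b\in\mathbb F$,*
$$F\Big(\frac{az+b}{a+b}\Big)\le\max(F(z),0).$$

*Proof.* For $z\in\Gamma$ define
$$q_n(z)=\sup F\left(\frac{\sum_{k=0}^na_kz^k}{\sum_{k=0}^na_k}\right)\ \ge0,$$
where the supremum is over $a_k\in\mathbb F\cup\{0\}$, not all zero. By compatibility, $q_n(z)=nF(z)$ if $z\ge1$, and $q_n(z)=0$ if $z\le1$. The identity
$$\frac{\sum a_k(zw)^k}{\sum a_k}=\frac{\sum(a_kw^k)z^k}{\sum a_kw^k}\cdot\frac{\sum a_kw^k}{\sum a_k}$$
gives $q_n(zw)\le q_n(z)+q_n(w)$. So $q_n(z)=O(n)$ for every $z$.

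Multiplying two of the quotients shows that $q_{n+n'}\ge q_n+q_{n'}$. Hence
$$p(z):=\lim_n q_n(z)/n=\sup_n q_n(z)/n$$
exists, and $p(zw)\le p(z)+p(w)$.

Next fix $j\ge1$. For $k\le jn$ write $k=ji_k+r_k$ with $0\le r_k<j$. Then
$$\frac{\sum a_kz^k}{\sum a_k}=\frac{\sum(a_kz^{ji_k})z^{r_k}}{\sum a_kz^{ji_k}}\cdot\frac{\sum a_k(z^j)^{i_k}}{\sum a_k},$$
so $q_{jn}(z)\le q_j(z)+q_n(z^j)$. It follows that $p(z^j)=jp(z)$.

Thus $p$ extends to a sublinear function on $\Gamma\otimes\mathbb Q$. Given $z_0\in\Gamma$, the Hahn–Banach theorem provides a homomorphism $G\le p$ with $G(z_0)=p(z_0)$. For $z\ge1$ we have $G(z)\le p(z)=F(z)$ and $-G(z)\le p(1/z)=0$. So $G$ and $F-G$ are in the cone, and $G=cF$ with $0\le c\le1$. Finally,
$$q_1(z_0)\le p(z_0)=cF(z_0)\le\max(F(z_0),0).\qquad\blacksquare$$

**Corollary 4.2.** *Let $F\in\mathcal E_K$ be extreme, and let $\Phi$ be $F$ or $-F$. Write $a\lesssim b$ if $\tau(a)=\tau(b)$ and $\Phi(a/b)\le0$. Then $\lesssim$ is a compatible preorder on $\mathbb F$.*

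*Proof.* For $\Phi=F$, Lemma 4.1 gives $F\big(\frac{a+c}{b+c}\big)\le\max(F(a/b),0)$. For $\Phi=-F$ the preorder is reversed. ∎

## 5. Extreme entropies

We now prove Theorem 1.2. In §5.1 and §5.2 we show that every extreme $F$ is in the list. The two cases depend on whether or not $F\big((z+z^{-1})/2\big)$ vanishes for all $z\in\mathbb F_1$. The converse is proved in §5.3.

### 5.1. The chain rule

We say that $F\in\mathcal E_K$ satisfies the **chain rule** if
$$F\Big(\frac{az+b}{a+b}\Big)=\frac{\tau(a)}{\tau(a+b)}F(z)\qquad(a,b\in\mathbb F,\ z\in\mathbb F_1).\tag{4}$$
It is enough to check (4) when $z$ is a distribution and $a,b\in S$. Indeed, one can clear denominators, and the left side for $z=P/Q$ is the difference of the left sides for $P$ and for $Q$ with $a$ replaced by $a/Q$. In this way one sees that $H_1$ and the $I_d$ satisfy the chain rule.

**Lemma 5.1.** *If $F$ is extreme and $F\big((z+z^{-1})/2\big)=0$ for all $z\in\mathbb F_1$, then $F$ satisfies the chain rule.*

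*Proof.* Fix $a,b$, and let $g(z)$ be the left side of (4). By Corollary 4.2,
$$(az+b)(az^{-1}+b)=a^2+ab(z+z^{-1})+b^2$$
is equivalent to $(a+b)^2$ under $\lesssim$. Replacing $a$ by $aw$, with $w\in\mathbb F_1$, we obtain $g(wz)+g(w/z)=2g(w)$. Since $g(1)=0$, it follows that $g$ is a homomorphism. By Lemma 4.1 and Fact 2.3, $g=cF$ with $0\le c\le1$.

The constant $c$ does not change when $a$ and $b$ are multiplied by the same element. As $g$ is a homomorphism, it does not change when $a$ alone is multiplied by an element of $\mathbb F_1$ either. So it is a function $c(\theta)$ of $\theta=\tau(a)/\tau(a+b)$.

Multiplying two summands by $z$, first one and then the other, gives $c(\theta+\theta')=c(\theta)+c(\theta')$ for $\theta+\theta'<1$, and $c(\theta)+c(1-\theta)=1$. Since $c\ge0$, we conclude that $c(\theta)=\theta$. ∎

**Lemma 5.2.** *An entropy that satisfies the chain rule has the form $\kappa H_1+I_d$, where $\kappa\ge0$ and $d$ is a derivation into a Hilbert space.*

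*Proof.* We first use a standard cocycle argument; compare [JKT68]. For $a\in\mathbb F$ put $u(a)=\tau(a)F\big(a/[\tau(a)]\big)$, and let $c(x,y)=u([x]+[y])\ge0$. If $\tau(a)=x$ and $\tau(b)=y$, then
$$u(ab)=xu(b)+yu(a),\qquad u(a+b)=u(a)+u(b)+c(x,y),$$
the second identity by (4). So $c$ is symmetric, homogeneous of degree $1$, and satisfies $c(x,y)+c(x+y,w)=c(x,y+w)+c(y,w)$. Therefore the operations
$$(x,r)+(y,s)=(x+y,\ r+s+c(x,y)),\qquad(x,r)(y,s)=(xy,\ xs+yr)$$
make $K_+\times\mathbb R$ an additively cancellative semiring.

Its ring of differences is an extension of $K$ by the square-zero ideal $\mathbb R$. By Fact 2.1(3) there is a section, which we write as $x\mapsto(x,-\phi(x))$ for $x>0$. Then $\lambda(x)=\phi(x)/x$ is a homomorphism $K_+\to\mathbb R$, and
$$c(x,y)=\phi(x)+\phi(y)-\phi(x+y).$$
Consequently $F(P)=\sum\phi(p_i)$.

Since $c\ge0$, we have $\lambda(x+y)\le\max(\lambda(x),\lambda(y))$. So Theorem 1.3 applies to $e^\lambda$.

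Suppose that $e^{\lambda}=\nu(x)x^{-t}$, where $\nu$ is a power of a non-trivial absolute value inequivalent to the usual one. By weak approximation there are $x_n\in K$ with $x_n\to1/2$ and $\nu(x_n)\to0$. Then $F(x_n,1-x_n)\to-\infty$, which is impossible.

In all other cases $\lambda=-\kappa\log+\ell$ with $\ell$ a differential logarithm. Thus $F=\kappa H_1+I_d$. Evaluating at $(1/2,1/2)$ gives $\kappa\ge0$. ∎

If $d\ne0$, splitting off a line from the Hilbert space writes $I_d$ as $I_\delta+I_{d'}$, with $\delta\ne0$ real-valued. So an extreme $F$ as in Lemma 5.1 is a multiple of $H_1$ or of some $I_\delta$.

### 5.2. Power sums

Now suppose that $F$ is extreme and that the hypothesis of Lemma 5.1 fails. Choose $\Phi=\pm F$ and $z\in\mathbb F_1$ such that
$$\eta:=\Phi\big((z+z^{-1})/2\big)>0,$$
and let $\lesssim$ be as in Corollary 4.2. Compatibility shows that $\Phi(z)\neq0$. After inverting $z$ if necessary and rescaling $F$, we may assume $\Phi(z)=1$.

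**Lemma 5.3.** *For each $a\in\mathbb F$, the numbers $\Phi\big(\frac{1+aw}{1+a}\big)$, for $w\in\mathbb F_1$, are bounded below.*

*Proof.* Consider integer-valued random variables $X$ with finitely many values and rational probabilities. The generating function $\mathbb Ez^X$ is an element of $\mathbb F_1$. Put $e(X)=\Phi(\mathbb Ez^X)$.

The function $e$ is additive on independent sums, and $e(k)=k$ for constants. By compatibility, $e(X)$ does not decrease if, on an event where $X=k$, we replace $k$ by a random variable $Y$ with $e(Y)\ge k$. In particular $e$ is monotone.

Let $S_n$ be a sum of $n$ independent fair signs, so that $e(S_n)=\eta n$. The variable $X=S_n-\lfloor\eta n\rfloor-n$ is never positive, and $e(X)\ge-n$. Put $n'=\lceil(1+\eta/4)n\rceil$. For large $n$, Chebyshev's inequality gives $X\le-n'$ outside an event of probability at most $4/(\eta^2n)$. So there is a variable $Y_n$ with values in $\{0,-n'\}$ such that
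$$e(Y_n)\ge-n,\qquad\Pr[Y_n=0]\le4/(\eta^2n).$$

Start from a constant $-n_0$, put $n_{i+1}=n_i'$, and repeatedly replace $-n_i$ by $Y_{n_i}$. After $i$ steps we have a variable with values in $\{0,-n_i\}$ and with $e\ge-n_0$. Since the $n_i$ grow geometrically, it equals $0$ with probability $O(1/n_0)$, uniformly in $i$. Given a positive integer $N$, take $n_0$ so large that this probability is at most $1/(N+1)$. Then
$$\Phi\Big(\frac{1+Nz^{-n_i}}{1+N}\Big)\ge-n_0\quad\text{for all }i.$$
This proves the lemma for $a=N$, and hence for every $a$ of mass $N$.

For general $a$, choose $N>\tau(a)$ and put $b=[N-\tau(a)]$. We may assume $w\lesssim1$. Then $y=(1+aw)/(1+a)$ satisfies $w\lesssim y$, so
$$1+(a+b)w=(1+a)y+bw\lesssim(1+a+b)y.$$
Thus $\Phi(y)\ge\Phi\big(\frac{1+(a+b)w}{1+a+b}\big)$, which is bounded below. ∎

**Lemma 5.4.** *The homomorphism $\Phi$ extends to a homomorphism $\lambda:\mathbb F\to\mathbb R$ such that, for every $a\in\mathbb F$,*
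$$\lambda(1+a)\ge0,\qquad\lim_{k\to\infty}\lambda(1+az^{-k})=0.$$

*Proof.* By Lemma 5.3 and compatibility, the limit
$$\rho(a,b)=\lim_{\Phi(w)\to-\infty}\Phi\Big(\frac{a+b}{a+bw}\Big)\qquad(w\in\mathbb F_1)$$
exists, and it is finite and non-negative. Clearly $\rho(ac,bc)=\rho(a,b)$.

With $y=(a+bw)/(a+b)$ we have $a+bw+cw=y\,(a+b+cw/y)$. As $\Phi(w)\to-\infty$, we have $\Phi(y)\to-\rho(a,b)$, and so $\Phi(w/y)\to-\infty$. Hence
$$\rho(a,b+c)=\rho(a,b)+\rho(a+b,c).\tag{5}$$

Define $\lambda(a)=\rho(1,a)-\rho(a,1)$. By (5),
$$\lambda(b/a)=\rho(a,b)-\rho(b,a)=\rho(a,b+c)-\rho(b,a+c).$$
Adding the corresponding formula for $\lambda(c/b)$ gives $\lambda(b/a)+\lambda(c/b)=\lambda(c/a)$. So $\lambda$ is a homomorphism. Also by (5), $\lambda(1+a)=\rho(1,a)\ge0$.

For $u\in\mathbb F_1$, the definition of $\rho$ now gives
$$\lambda(1+au)=\lambda(1+a)+\Phi\Big(\frac{1+au}{1+a}\Big).$$
Taking $u=z^{-k}$ yields the limit in the statement. Taking $a=1$ and using $u=(1+u)/(1+u^{-1})$ yields $\lambda(u)=\Phi(u)$. ∎

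**Lemma 5.5.** *For all $a,b\in\mathbb F$,*
$$\max(\lambda(a),\lambda(b))\le\lambda(a+b)\le\max(\lambda(a),\lambda(b))+\lambda(2).$$

*Proof.* The first inequality is contained in Lemma 5.4. For the second, write $a\ge'b$ if $b+c\lesssim a$ for some $c\in\mathbb F\cup\{0\}$. This is a compatible preorder. Every $a=(1+a)/(1+a^{-1})$ is a quotient of elements $\ge'1$, and $\lambda$ is non-negative on all elements $\ge'1$.

We show that $\lambda$ is extreme in the cone defined by $\ge'$. Suppose that $G$ and $\lambda-G$ lie in this cone. By Fact 2.3, $G=c\Phi$ on $\mathbb F_1$ for some $c\geq0$. So $G-c\lambda$ takes the same value at $1+a$ and at $1+az^{-k}$. This value is $0$, because
$$0\le G(1+az^{-k})\le\lambda(1+az^{-k})\longrightarrow0.$$
The elements $1+a$ generate the group $\mathbb F$, so $G=c\lambda$.

Lemma 4.1 with $\Gamma=\mathbb F$ now gives $\lambda((a+1)/2)\le\max(\lambda(a),0)$, which is the second inequality. ∎

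We can now identify $F$. The function $\lambda$ is non-decreasing on the positive integers, so $\lambda(n)=\kappa\log n$ with $\kappa\ge0$, by Fact 2.3. By Lemma 5.5, the value of $\lambda$ on a sum of $N$ terms is within $O(\log N)$ of its largest value on the terms.

Apply this to the multinomial expansion of $a^r$, where $a=\sum_i[x_i]\in S$. We get
$$r\lambda(a)=\max_{k_1+k_2+\dots=r}\Big(\kappa\log\binom r{k_1,k_2,\dots}+\sum_ik_i\lambda([x_i])\Big)+O(\log r).$$
Divide by $r$ and let $r\to\infty$. This gives
$$\lambda(a)=\begin{cases}\kappa\log\sum_i m(x_i),&\text{with }m(x)=e^{\lambda([x])/\kappa},\text{ if }\kappa>0,\\[2pt] \max_i\log m(x_i),&\text{with }m(x)=e^{\lambda([x])},\text{ if }\kappa=0.\end{cases}$$
In both cases $m$ is multiplicative. Finally, $F$ is non-negative on the distribution $([x]+[y])/[x+y]$.

- Suppose $\Phi=F$. If $\kappa>0$, then $m$ is subadditive and $F=\kappa H_m$. If $\kappa=0$, then $m(x+y)\le\max(m(x),m(y))$ and $F=H_m^{\max}$. Theorem 1.3 puts $F$ in the list.
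- Suppose $\Phi=-F$. Then $m$ is non-decreasing, so $m(x)=x^\alpha$. If $\kappa>0$, then $m$ is superadditive and $F\ne0$, so $\alpha>1$ and $F$ is a multiple of $H_\alpha$. If $\kappa=0$, then $F$ is a multiple of $H_\infty$.

### 5.3. The converse

Let $F\ne0$ be in the list of Theorem 1.2, and suppose that $G$ and $F-G$ are entropies. We use repeatedly that
$$a\ge b\ \Longrightarrow\ 0\le G(a/b)\le F(a/b).\tag{6}$$

**Case 1: $F$ is $H_m$, $H_m^{\max}$, or $H_\alpha$ with $1<\alpha\le\infty$.** After rescaling, $F=\pm\lambda$ on $\mathbb F_1$, where $\lambda$ is the homomorphism on $\mathbb F$ defined by a logarithm of a sum, or by a maximum, as in §5.2. We have $\lambda(1+a)\ge0$, and $\lambda(1+a)\to0$ as $\lambda(a)\to-\infty$.

Let $z=P/Q$ be a quotient of distributions with $\lambda(z)<0$. Both $1+a$ and $1+az$ are $\le1+aP$. So (6) shows that $G\big(\frac{1+az}{1+a}\big)\to0$ as $\lambda(a)\to-\infty$. Taking $a=z^n$ and summing over $n$ gives $G((1+z^n)/2)=o(n)$, that is,
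$$G\big((1+z^{-n})/2\big)=-nG(z)+o(n).$$

Now $P^{-n}\le z^{-n}\le Q^n$. If $F=\lambda$, then by (6) the left side is at least $F((1+P^{-n})/2)\ge-\lambda(2)$, so $G(z)\le0$. If $F=-\lambda$, it is at most $F((1+Q^n)/2)\le\lambda(2)$, so $G(z)\ge0$. In both cases Fact 2.3 shows that $G$ is a multiple of $F$.

**Case 2: $F$ is $H_1$ or $I_\delta$.** Let $z\ge1$, let $a,b\in\mathbb F$, and put $\theta=\tau(a)/\tau(a+b)$. In the binomial expansion of $(az+b)^n/(a+b)^n$, replace $z^k$ by $z^{\lfloor\theta n\rfloor}$, one term at a time. By (6) and the chain rule for $F$, the total change in $G$ is at most
$$\sum_k\binom nk\theta^k(1-\theta)^{n-k}\,\big|k-\lfloor\theta n\rfloor\big|\,F(z)=O(\sqrt n).$$
Dividing by $n$ shows that $G$ satisfies the chain rule. So does $F-G$. By Lemma 5.2, $G=\kappa H_1+I_d$ and $F-G=\kappa'H_1+I_{d'}$.

If $F=H_1$, evaluation at $(1/2,1/2)$ gives $\kappa+\kappa'=1$. Hence $I_d=I_{d'}=0$.

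If $F=I_\delta$, the same evaluation gives $\kappa=\kappa'=0$. Evaluation at $(x,1-x)$ gives $\|dx\|\le|\delta x|$ for $x\in K\cap(0,1)$, and hence for all $x\in K$. By rational approximation, $\|\sum r_i\,dx_i\|\le|\sum r_i\,\delta x_i|$ for all real $r_i$. So $d$ is $\delta$ times a fixed vector, and $G$ is a multiple of $F$.

This completes the proof of Theorem 1.2. ∎

## 6. Mixtures

**Proposition 6.1.** *If $K$ is countable, then $\mathcal E_K$ is the closed convex cone generated by the list in Theorem 1.2. Moreover, every $F\in\mathcal E_K$ is an integral of non-negative multiples of members of that list.*

*Proof.* Enumerate the distributions over $K$ as $P_1,P_2,\dots$, and choose $c_i>0$ with $\sum c_iF(P_i)\le1$. The set
$$X=\Big\{G\in\mathcal E_K:\sum c_iG(P_i)\le1\Big\}$$
is convex, compact and metrizable, and it contains $F$.

A non-zero extreme point $G$ of $X$ has $\sum c_iG(P_i)=1$. A decomposition $G=G_1+G_2$ into non-zero entropies then writes $G$ as a convex combination of multiples of $G_1$ and $G_2$ lying in $X$. So $G$ is extreme in $\mathcal E_K$. Now apply the theorems of Krein–Milman and Choquet [Phe01], together with Theorem 1.2. ∎

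*Proof of Theorem 1.1.* Let $F\in\mathcal E_{\mathbb R}$. It suffices to approximate $F$ on a given finite set of distributions. Let $K$ be the field generated by their entries. By Proposition 6.1, we only need to approximate each member of the list over $K$.

The entropies $H_1$ and $H_\infty$ are limits of $H_\alpha$ with $1<\alpha<\infty$. Moreover,
$$H_m^{\max}=\lim_{s\to\infty}\frac1sH_{m^s},\qquad I_\delta=\lim_{\varepsilon\to0}\frac2{\varepsilon^2}H_{x\exp(\varepsilon\,\delta x/x)}.$$
So it remains to extend a function $m$ of type (A), (N) or (D) from $K$ to $\mathbb R$. For the first two types this is Fact 2.1(2).

For type (D), the span of $d(K)$ has finite dimension, because $K$ is finitely generated. The coordinates of $d$ in an orthonormal basis are derivations $K\to\mathbb R$. Extend them to derivations $\delta_1,\dots,\delta_k$ of $\mathbb R$, using Fact 2.1(1). Then $D+\sum_j\delta_j\circ\delta_j$ is a derivation $K\to\mathbb R$; extend it to a derivation $\delta_0$ of $\mathbb R$. On $K_+$, the function $\ell$ is now given by (1). ∎

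## 7. Open problems

### 7.1. Uniqueness

We have not shown that the mixture in Proposition 6.1 is unique.

**Open problem 7.1.** For countable $K$, is the representing measure unique, once a normalization of the extreme entropies is fixed?

### 7.2. Catalytic conversion

If $P^{\otimes n}\otimes R\succeq Q^{\otimes n}\otimes R$ for some $n\geq1$ and some distribution $R$, then $F(P)\ge F(Q)$ for every entropy $F$. Theorem 1.1 makes these necessary conditions explicit. In the absence of a power universal element, a converse does not follow from [Fri21].

**Open problem 7.2.** Suppose that $F(P)\ge F(Q)$ for every entropy $F$, with strict inequality whenever $F(P)>0$. Must such $n$ and $R$ exist?
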